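\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\title{Geometric progressions in translates of sets with bounded gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beiglb\"ock, Bergelson, Hindman and Strauss asked whether a set of natural numbers with bounded gaps must contain arbitrarily long geometric progressions. This is open even for three terms. We show that for each length the answer is yes for all but a very thin set of translates. If $S$ has gaps at most $H$, then among any $N$ consecutive integers $b$ there are at most $(\log N)^C$ for which $S-b$ has no $k$-term geometric progression, where $C$ depends only on $H$ and $k$. The same method shows that a set with no $k$-term geometric progression misses an $H$-term arithmetic progression of difference $d$ for all but $(\log N)^C$ values of $d\le N$. Sets of positive density, such as Rankin's, need not contain any three-term geometric progression, but we prove that all but $N^{o(1)}$ of their translates do.
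\end{abstract}
\maketitle

\section{Background}

A $k$-term geometric progression is a sequence of positive integers $(a,ar,\ldots,ar^{k-1})$ with $r>1$. The ratio $r$ will be an integer unless we say that it may be rational. For arithmetic progressions, density alone is enough to guarantee existence, by the theorems of Roth \cite{Roth} for three terms and Szemer\'edi \cite{Sz} in general.

\begin{theorem}[Szemer\'edi]\label{sz}
For every $k$ and $\delta>0$ there is an $L\ge 1$ such that every subset of $\{0,1,\ldots,L\}$ with at least $\delta(L+1)$ elements contains a $k$-term arithmetic progression.
\end{theorem}

There is no such theorem for geometric progressions. The squarefree numbers contain none of length three, even with rational ratio, and Rankin \cite{Rankin} found a set of density about $0.7197$ with the same property. McNew \cite{McNew} showed that the supremum of the upper densities of such sets is effectively computable and lies between $0.730$ and $0.773$. These examples have arbitrarily large gaps, and McNew's paper closes with the following problem of Beiglb\"ock, Bergelson, Hindman and Strauss \cite{BBHS}. We say that $S\subset\N$ has \emph{gaps at most $H$} if it meets every interval of $H$ consecutive positive integers, and that $S$ is \emph{syndetic} if this holds for some $H$.

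\begin{question}\label{bbhs}
Does every syndetic set contain arbitrarily long geometric progressions?
\end{question}

This is not known even for three terms; see the recent paper of Richter and Ter\"av\"ainen \cite{RT}, who find long geometric progressions in the shifted primes. He \cite{He} and Patil \cite{Patil} have results for sets with gaps at most 2. In the other direction, He \cite{He} and McNew \cite{McNew2} construct geometric-progression-free sets whose gaps up to $x$ are $x^{o(1)}$.

One difficulty is that the hypothesis of Question \ref{bbhs} is invariant under translation, while the conclusion is not. For $b\in\Z$ write $S-b=\{n\in\N:n+b\in S\}$, and let
\[E_k(S)=\{b\in\Z: S-b\text{ contains no $k$-term geometric progression}\}\]
be the set of \emph{exceptional} translates. Question \ref{bbhs} is equivalent to asking whether $E_k(S)$ is empty for every $k$ and every syndetic $S$. It is easy to see that not every $b$ is exceptional. By Theorem \ref{sz} the set $S$ contains a long progression $b+a,b+2a,b+3a,\ldots$, and then $S-b$ contains $a,2a,4a,\ldots$. The closest earlier work is that of Glasscock, Koutsogiannis and Richter \cite{GKR}. They prove that in any minimal dynamical system there is a residual set of points whose return times to each nonempty open set (which are syndetic) contain arbitrarily long geometric progressions. For certain special classes of syndetic sets it is known that there are no exceptional translates \cite{BBHS,GKR}.

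Our main result is in Section \ref{main}. We show that for \emph{every} set $S$ with gaps at most $H$, and every interval $I$ of $N\ge3$ consecutive integers,
\[|E_k(S)\cap I|\le(\log N)^{C(H,k)}.\]
The same proof gives a statement which involves no translation. If $S$ has no $k$-term geometric progression, then for all but $(\log N)^{C(H,k)}$ values of $d\le N$ it is disjoint from some $H$-term arithmetic progression of difference $d$. Question \ref{bbhs} asks for the particular value $b=0$ in the first statement, or $d=1$ in the second. We do not settle it.

We begin in Section \ref{dense} with sets which only have positive density. These can have infinitely many exceptional translates, but for three-term progressions we show that there are only $N^{o(1)}$ of them in any interval of length $N$. So the failure of Roth's theorem for geometric progressions disappears after almost any change of origin. Sections \ref{residues} and \ref{tree} then develop the tools for the main theorem.

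\section{Sets of Positive Density}\label{dense}

We first fix a way of measuring a set $A\subset\N$ inside residue classes. Choose a sequence $X_j\to\infty$ along which $A$ attains its upper logarithmic density $\delta$. After passing to a subsequence, the limits
\begin{equation}\label{sigma}
\sigma(c,q)=\lim_{j\to\infty}\frac{q}{\log X_j}\sum_{\substack{n\le X_j,\ n\in A\\ n\equiv c\ (\mathrm{mod}\ q)}}\frac1n=\lim_{j\to\infty}\frac{1}{\log X_j}\sum_{\substack{1\le a\le X_j\\ c+qa\in A}}\frac1a
\end{equation}
exist for all $c\in\Z$ and $q\in\N$. (The two expressions differ by $O_{c,q}(1/\log X_j)$.) We have $0\le\sigma(c,q)\le1$ and $\sigma(c,1)=\delta$. If $q\mid q'$ then $\sigma(c,q)$ is the average of $\sigma(c',q')$ over the classes $c'$ mod $q'$ contained in the class $c$ mod $q$. We can do the same with ordinary upper density, putting
\begin{equation}\label{sigma2}
\sigma(c,q)=\lim_{j\to\infty}\frac{q}{X_j}\,|\{n\le X_j:n\in A,\ n\equiv c\ (\mathrm{mod}\ q)\}|,
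\end{equation}
and these three properties still hold.

In either case write $\sigma_q$ for the function $c\mapsto\sigma(c,q)$. For a periodic function $W$ on $\Z$, let $\|W\|^2$ be its mean square, and let $\langle W\rangle$ be the mean of $W\sigma_q$, where $q$ is a period of $W$. This does not depend on the choice of $q$.

\begin{lemma}\label{flat}
Given $\epsilon>0$ there is a $q_0$ such that $|\langle W\rangle-\delta|\le\epsilon\|W\|$ for every $W$ which has mean $1$ and has a period coprime to $q_0$.
\end{lemma}
\begin{proof}
Choose $q_0$ with $\|\sigma_{q_0}\|^2\ge\sup_q\|\sigma_q\|^2-\epsilon^2$. By the averaging property,
\[\|\sigma_{qq_0}-\sigma_{q_0}\|^2=\|\sigma_{qq_0}\|^2-\|\sigma_{q_0}\|^2\le\epsilon^2\]
for every $q$. If $W$ has mean 1 and a period $q$ coprime to $q_0$, then $W\sigma_{q_0}$ has mean $\delta$ by the Chinese remainder theorem. The lemma now follows from the Cauchy--Schwarz inequality.
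\end{proof}

We also need the density Hales--Jewett theorem \cite{FK}. A \emph{combinatorial line} in $\{0,1,2\}^M$ consists of three vectors which agree outside some nonempty set of coordinates, and which on that set are identically $0$, $1$ and $2$ respectively.

\begin{theorem}[Furstenberg and Katznelson]\label{dhj}
For every $\delta>0$ there is an $M$ such that every subset of $\{0,1,2\}^M$ with at least $\delta 3^M$ elements contains a combinatorial line.
\end{theorem}

\begin{theorem}\label{densethm}
Let $A\subset\N$ have positive upper logarithmic density, and let $\epsilon>0$. For $N$ sufficiently large, every interval of $N$ consecutive integers contains fewer than $N^\epsilon$ values of $b$ for which $A-b$ has no $3$-term geometric progression. If rational ratios are allowed, the same is true for every set of positive upper density.
\end{theorem}
\begin{proof}
Define $\sigma$ by \eqref{sigma}, and take $M$ from Theorem \ref{dhj} for the density $\delta/2$. Let $B$ be any set of at least $N^\epsilon$ integers in an interval of length $N$. We will find $b\in B$ such that $A-b$ contains a progression. Implied constants depend only on $M$ and $\epsilon$.

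Put $y=N^{\epsilon/(M^2+M)}$, and for $1\le i\le M$ let $\cP_i$ be the set of primes in $(y^i,y^{i+1}]$. Independently choose $\beta\in B$ uniformly, and $p_i\in\cP_i$ with probability proportional to $1/p_i$. By Mertens' theorem each prime $p$ is chosen with probability $O(1/p)$. For $s\in\{0,1,2\}^M$ let
\[d_s=\prod_{i=1}^M p_i^{s_i},\qquad W_s(n)=\E\left[d_s\,1_{n\equiv\beta\ (\mathrm{mod}\ d_s)}\right].\]
Then $W_s$ has mean 1, and $\langle W_s\rangle=\E\,\sigma(\beta,d_s)$. If $(\beta',d_s')$ is an independent copy of $(\beta,d_s)$ and $g=\gcd(d_s,d_s')$, then $\|W_s\|^2=\E[g\,1_{g\mid\beta-\beta'}]$. For fixed $\beta$ and $\beta'$ this expectation factors over $i$. A prime $p$ is chosen in both copies with probability $O(1/p^2)$, and it then contributes at most $p^2$ to $g$. So
\[\|W_s\|^2\ll\E\prod_{i=1}^M\big(1+|\{p\in\cP_i:p\mid\beta-\beta'\}|\big).\]
If $\beta\ne\beta'$ then $\beta-\beta'$ has $O(1)$ prime factors greater than $y$, and the product is $O(1)$. The event $\beta=\beta'$ has probability at most $N^{-\epsilon}$, and the product is then $O(y^{M^2+M})=O(N^\epsilon)$. Thus $\|W_s\|\ll1$.

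Each $W_s$ has a period composed of primes greater than $y$. For large $N$, Lemma \ref{flat} therefore gives $\E\,\sigma(\beta,d_s)\ge3\delta/4$ for every $s$. We can then fix $b\in B$ and the primes $p_i$ so that
\begin{equation}\label{cube}
\sum_s\sigma(b,d_s)\ge\tfrac34\delta\,3^M.
\end{equation}
By \eqref{sigma} there is an $a\ge1$ such that $ad_s\in A-b$ for at least $\frac12\delta3^M$ values of $s$. A combinatorial line among these values gives a geometric progression in $A-b$, whose ratio is a product of some of the $p_i$.

For the second statement define $\sigma$ by \eqref{sigma2}. Split each $\cP_i$ into pairs of consecutive primes $p<p^+$, discarding one prime if necessary. Choose a pair with probability proportional to $1/p$, and put $d_s=\prod_i p_i^{2-s_i}(p_i^+)^{s_i}$. Since $p^+\le2p$, the same calculation gives $\|W_s\|\ll1$, and hence \eqref{cube}. By the prime number theorem, $d_0\le d_s\le(1+o(1))d_0$ as $N\to\infty$, where $0$ denotes the zero vector. As $j\to\infty$, the proportion of $a\le X_j/d_0$ with $ad_s\in A-b$ has lower limit at least $\sigma(b,d_s)d_0/d_s$. So for large $N$ some $a$ again works for at least $\frac12\delta3^M$ values of $s$. We obtain a progression whose ratio is a product of some of the fractions $p_i^+/p_i$.
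\end{proof}

The number of exceptions in this theorem need not be bounded. The following construction is of a familiar kind; see \cite{vDT} for related problems on squarefree translates.

\begin{prop}\label{example}
For each $k\ge3$ there is a set $A$ of positive lower density such that, for arbitrarily large $N$, there are $\gg_k(\log N)^{k-2}$ integers $b\in[1,N]$ for which $A-b$ has no $k$-term geometric progression with rational ratio.
\end{prop}
\begin{proof}
Put $t=k-1$. The last term of a progression whose ratio is $u/v$ in lowest terms is divisible by $u^t$, so it is enough to make every element of $A-b$ a $t$-free number. For a rapidly increasing sequence of integers $y_i$, let $Q_i=\prod_{p\le y_i}p^t$ and $B_i=\{jQ_i:1\le j\le y_i^{t-1}\}$. Form $A$ by deleting from the $t$-free numbers all $b+ap^t$ with $a\ge 1$ and with $b\in B_i$ and $p>y_i$ for some $i$. The number of deletions up to $X$ is at most
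\[X\sum_iy_i^{t-1}\sum_{p>y_i}p^{-t}\ll X\sum_i\frac1{\log y_i},\]
so $A$ has positive lower density if the $y_i$ are large enough. Let $b\in B_i$ and $n\in A$ with $n>b$. Then $p^t\nmid n-b$ for $p>y_i$ by construction, and also for $p\le y_i$ since $p^t\mid b$. Finally, $N=\max B_i$ satisfies $\log N\ll_k y_i$.
\end{proof}

\section{Distribution Modulo Prime Powers}\label{residues}

We now prepare to work with much smaller sets $B$. In this section and the next, $L\ge1$ is a fixed integer, $P$ is large, and $\cP$ is the set of primes in $(P,2P]$, so that $|\cP|\asymp P/\log P$. Implied constants may depend on $L$.

Given a finite set $B$ of integers, $\beta$ and $\beta'$ will denote independent, uniformly distributed elements of $B$. We call a prime $p\in\cP$ \emph{good} for $B$ if
\[\Pr(\beta\equiv\beta'\ (\mathrm{mod}\ p))\le P^{-1/4}.\]
We write $\mathbf H$ for Shannon entropy, with natural logarithms, and $\mathbf I(U;V)=\mathbf H(U)-\mathbf H(U\mid V)$ for mutual information.

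The first lemma finds a subset of $B$ whose residues modulo different primes are not too dependent. Conditioning until this happens is the idea of the pinning lemma \cite{Montanari,RaghTan}, and it is also related to Tao's entropy decrement argument \cite{Tao}. Part (a) is the calculation behind Gallagher's larger sieve \cite{Gallagher}.

\begin{lemma}\label{pin}
Fix $m\ge2$ and $\theta>0$, let $C_0=1+8L^2m/\theta$, and let $P$ be sufficiently large. Every set of at least $P^{C_0}$ integers in an interval of length $e^{\sqrt P}$ has a nonempty subset $B$ with the following properties.
\begin{enumerate}
\item[(a)] The proportion of primes in $\cP$ which are not good for $B$ is $O(P^{-1/4}\log P)$.
\item[(b)] Let $1\le n<m$, choose distinct primes $p,p_1,\ldots,p_n\in\cP$ uniformly at random, and put $q=(p_1\cdots p_n)^L$. Then the average over these choices of $\mathbf I(\beta\bmod p^L;\,\beta\bmod q)$ is at most $\theta\log P$.
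\end{enumerate}
\end{lemma}
\begin{proof}
For a finite nonempty set $B$, let $\kappa(B)$ be the average of $\mathbf H(\beta\bmod p^L)$ over $p\in\cP$. Then $0\le\kappa(B)\le2L\log P$.

Suppose that (b) fails for $B$. Then there is a $q$ for which the mutual information has average greater than $\theta\log P$ over the primes $p\in\cP$ not dividing $q$. As it is nonnegative, its average over all of $\cP$ is at least $\frac34\theta\log P$. Writing $B_c$ for the part of $B$ in the class $c$ mod $q$, this says that
\[\sum_{c}\frac{|B_c|}{|B|}\,\kappa(B_c)\le\kappa(B)-\tfrac34\theta\log P,\]
where the sum is over the nonempty classes. Those with $|B_c|<|B|/(qP)$ have total weight at most $1/P$. Since $qP\le P^{2Lm}$, there is therefore a class with
\[|B_c|\ge P^{-2Lm}|B|\qquad\text{and}\qquad\kappa(B_c)\le\kappa(B)-\tfrac12\theta\log P.\]
We replace $B$ by $B_c$. Starting from the given set, this can happen at most $4L/\theta$ times, and so we reach a set $B$ which satisfies (b) and has $|B|\ge P$.

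A nonzero difference of two elements of $B$ is divisible by at most $\sqrt P$ primes of $\cP$. So the average of $\Pr(\beta\equiv\beta'\ (\mathrm{mod}\ p))$ over $p\in\cP$ is at most
\[\frac1{|B|}+\frac{\sqrt P}{|\cP|}\ll P^{-1/2}\log P,\]
and (a) follows from Markov's inequality.
\end{proof}

Even when $p$ is good, $B$ may occupy only a tiny fraction of the residues mod $p^L$. The second lemma shows that a linear combination of a bounded number of elements of $B$ is nevertheless well spread mod $p^L$, provided that the coefficients are random products of primes. From now on we put
\[J=2L^2+1,\qquad D=5(L+1)J,\qquad \phi_p(\xi)=\big|\E\,e^{2\pi i\xi\beta/p^L}\big|^2\quad(\xi\in\Z/p^L\Z).\]

\begin{lemma}\label{mix}
Let $p$ be good for $B$. For $1\le j\le D$ let $f_j$ be an integer with $0<|f_j|\le L$, and let $u_j:\cP\setminus\{p\}\to\Z/p^L\Z$ be a function whose value is a unit at all but at most $L$ primes. Choose $p_1,\ldots,p_D$ independently and uniformly from $\cP\setminus\{p\}$, and put
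\[\gamma_j=p_1^{f_1}\cdots p_{j-1}^{f_{j-1}}\,u_j(p_j)\in\Z/p^L\Z.\]
If $P$ is sufficiently large in terms of $L$, then
\[\E\sum_{\xi\bmod p^L}\ \prod_{j=1}^D\phi_p(\gamma_j\xi)\le2.\]
\end{lemma}
\begin{proof}
The term $\xi=0$ contributes 1, so fix $\xi\ne0$. Since $\xi(\beta-\beta')\equiv0\pmod{p^L}$ forces $\beta\equiv\beta'\pmod p$, orthogonality gives
\begin{equation}\label{avg}
\frac1{p^L}\sum_{w\bmod p^L}\phi_p(w\xi)=\Pr\big(\xi(\beta-\beta')\equiv0\ (\mathrm{mod}\ p^L)\big)\le P^{-1/4}.
\end{equation}

Let $\pi$ be a product of $L$ independent uniform elements of $\cP\setminus\{p\}$. Then $\pi<2^Lp^L$, and each integer arises from at most $L!$ ordered choices of the factors. So $\pi$ lies in any given class mod $p^L$ with probability at most $2^LL!/(|\cP|-1)^L\ll p^{-L}(\log P)^L$. If $0<|f|\le L$, the map $w\mapsto w^f$ is at most $L$-to-one on the cyclic group $(\Z/p^L\Z)^\times$. It follows from \eqref{avg} that for every unit $u$,
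\begin{equation}\label{onestep}
\E\,\phi_p(u\pi^f\xi)\ll P^{-1/4}(\log P)^L.
\end{equation}

Now let $j\le D$ be a positive multiple of $J$. Among the $2L^2$ indices $i$ with $j-J<i<j$ we can select $L$ for which $f_i$ has the same value $f$. Condition on all the other primes. Then $\gamma_j$ has the form $u\pi^f$, where $u$ is a unit unless $p_j$ is one of at most $L$ primes. By \eqref{onestep}, for large $P$,
\[\E\big[\phi_p(\gamma_j\xi)\ \big|\ p_1,\ldots,p_{j-J}\big]\le P^{-1/5}.\]
We apply this for $j=D,D-J,\ldots,J$ in turn, and bound the remaining factors by 1. This gives $\E\prod_j\phi_p(\gamma_j\xi)\le P^{-L-1}$. There are fewer than $(2P)^L$ values of $\xi$, and the lemma follows.
\end{proof}

\section{A Tree of Congruences}\label{tree}

The plan for the main theorem is to compute the density of $S$ at a random residue in two ways. If the residue is a random member of a block $x,x+1,\ldots,x+H-1$, this density is at least $1/H$. If it is a random member of a sequence $b+a,b+ap,\ldots,b+ap^L$ with $b$ exceptional, the density is small by Szemer\'edi's theorem.

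To have both descriptions at once, each member of the block must lie in such a sequence, each member of those sequences must lie in a block, and so on. This is an infinite tree of congruence conditions. We impose only finitely many of them, and show that the outermost ones have almost no effect on the distribution of the residue at the root.

Fix $H\ge2$, and let $G$ be the free product of $\Z/(L+1)\Z$ and $\Z/H\Z$. We call the elements of $G$ \emph{points}, the left cosets of the first factor \emph{lines}, and the left cosets of the second factor \emph{blocks}. The natural homomorphism
\begin{equation}\label{hom}
G\to\Z/(L+1)\Z\times\Z/H\Z
\end{equation}
gives each point $y$ coordinates $s(y)\in\{0,\ldots,L\}$ and $h(y)\in\{0,\ldots,H-1\}$. On a line, $s$ takes every value once and $h$ is constant. On a block the reverse is true.

Every point lies on one line and in one block. Any two points are joined by a unique path whose steps are alternately within a line and within a block, each step moving to a different point. By the path from a point $y$ to a line $\ell$ we mean the path to the nearest point of $\ell$. The \emph{depth} of $\ell$ from $y$ is the number of steps of this path which are within lines. Let $T(y)$ be the set of lines of depth less than $D$ from $y$. This set is the same for all the points of a block. Let $m$ be the number of lines of depth at most $D$ from $y$, which depends only on $H$ and $L$. We call a set $T$ of lines \emph{admissible} for $y$ if it contains $T(y)$ and all of its members have depth at most $D$ from $y$.

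Let $B$ be a finite set of integers and let $T$ be admissible for $y$. Assign distinct primes $p_\ell\in\cP$ to the lines $\ell\in T$, uniformly at random. Independently of these and of each other, assign uniformly random elements $\beta_\ell$ and $\beta_K$ of $B$ to the lines $\ell$ and the blocks $K$. (Only finitely many of these will be used.) We give each line a center $c_\ell$, and each block a difference $d_K$, by one of two rules:
\[\text{(I)}\quad c_\ell=\beta_\ell,\ \ d_K=1;\qquad\qquad\text{(II)}\quad c_\ell=0,\ \ d_K=\beta_K.\]
Consider the relations
\begin{equation}\label{rel}
\begin{aligned}
x_v&=x_w+(h(v)-h(w))\,d_K&&\text{for $v,w$ in a block $K$,}\\
x_v&=c_\ell+p_\ell^{\,s(v)-s(w)}(x_w-c_\ell)&&\text{for $v,w$ on a line $\ell$.}
\end{aligned}
\end{equation}
For $\ell\in T$ let $z_\ell$ be the point of $\ell$ nearest to $y$. Set $x_{z_\ell}=c_\ell$, and follow \eqref{rel} back along the path to $y$. Call the resulting value of $x_y$ the number $X(y,\ell)$. It is a rational number whose denominator involves only the primes of the lines along the path. In particular it can be reduced modulo powers of $p_\ell$, and it does not depend on $p_\ell$.

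Let $Q=\prod_{p\in\cP}p^L$. We define a probability distribution $\mu(y,T)$ on $\Z/Q\Z$ as follows. First make the random choices above, and then choose $x$ uniformly among the solutions mod $Q$ of
\begin{equation}\label{cong}
x\equiv X(y,\ell)\pmod{p_\ell^{\,s(z_\ell)}}\qquad\text{for all }\ell\in T.
\end{equation}
Solutions exist because the primes are distinct.

\begin{prop}\label{forget}
Suppose that $B$ has properties \textup{(a)} and \textup{(b)} of Lemma \ref{pin}, with $m$ as above. Let $T$ be admissible for $y$, and let $\ell\in T$ have depth $D$ from $y$. Then under either rule
\[\sum_{x\bmod Q}\big|\mu(y,T)(x)-\mu(y,T\setminus\{\ell\})(x)\big|\le8D^2\theta+o(1)\]
as $P\to\infty$, uniformly in $B$, $y$, $T$ and $\ell$.
\end{prop}
\begin{proof}
Write $X=X(y,\ell)$ and $s=s(z_\ell)$, and let $q$ be the product of $p_{\ell'}^L$ over the lines $\ell'\in T\setminus\{\ell\}$. Let $\cF$ be the information consisting of the primes $p_{\ell'}$ for these lines, together with the residues mod $q$ of all the chosen elements of $B$. No path from $y$ to a line of $T$ takes a step within $\ell$, so $\cF$ determines the congruences \eqref{cong} for $T\setminus\{\ell\}$.

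Given $\cF$, the chosen elements of $B$ are still independent. The prime $p_\ell$ is independent of them, and is uniform on the set $\cP'$ of unused primes, which has at least $|\cP|-m$ elements. So, given $\cF$, imposing the congruence for $\ell$ multiplies the probability of each $x$ by
\[\frac1{|\cP'|}\sum_{p\in\cP'}g_p(x),\qquad\text{where}\quad g_p(x)=p^s\Pr\big(X\equiv x\ (\mathrm{mod}\ p^s)\ \big|\ \cF\big).\]
Before it is imposed, the residues $x\bmod p^L$ for $p\in\cP'$ are independent and uniform. The sum to be estimated is therefore at most
\begin{equation}\label{target}
\E_{\cF}\,\E_x\bigg|\frac1{|\cP'|}\sum_{p\in\cP'}\big(g_p(x)-1\big)\bigg|,
\end{equation}
where $\E_x$ is the uniform average over $x$ mod $Q$. Note that $\E_xg_p=1$.

We next write out $X$. The path from $y$ to $\ell$ takes steps within $D$ distinct lines $\ell_1,\ldots,\ell_D$, and the step in $\ell_j$ is followed by a step within a block $K_j$. These blocks are also distinct. Put $p_j=p_{\ell_j}$. Let $f_j$ be the decrease in the coordinate $s$ along the step in $\ell_j$, and $h_j$ the decrease in the coordinate $h$ along the step in $K_j$. Then $0<|f_j|\le L$ and $0<|h_j|<H$. From \eqref{rel},
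\[X=X_0+\sum_{j=1}^D\gamma_j\beta_j,\qquad\gamma_j=p_1^{f_1}\cdots p_{j-1}^{f_{j-1}}\,u_j(p_j),\]
where
\[\beta_j=\beta_{\ell_j},\quad u_j(p_j)=1-p_j^{f_j}\quad\text{under (I)},\qquad\beta_j=\beta_{K_j},\quad u_j(p_j)=h_jp_j^{f_j}\quad\text{under (II)},\]
and $X_0$ does not involve $\beta_1,\ldots,\beta_D$. The primes in $\cP$ exceed $H$ and are distinct modulo any $p\in\cP$, so in both cases the $u_j$ satisfy the hypothesis of Lemma \ref{mix}.

Lemma \ref{mix} concerns unconditioned elements of $B$, so we must account for the conditioning on $\cF$. Let $\nu_p$ be the distribution of $\beta\bmod p^L$, and let $\nu_{p,j}$ be the distribution of $\beta_j\bmod p^L$ given $\cF$. Put
\[Z_{p,j}=\log\frac{\nu_{p,j}(\beta_j)}{\nu_p(\beta_j)}.\]
Let $\mathcal G_p$ be the event that $p$ is good and that $Z_{p,j}\le\frac1{4D}\log P$ for all $j$. We split $g_p=g_p'+g_p''$, where
\[g_p'(x)=p^s\Pr\big(X\equiv x\ (\mathrm{mod}\ p^s)\text{ and }\mathcal G_p\ \big|\ \cF\big).\]

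Consider first $g_p''$. For fixed primes, $Z_{p,j}$ has expectation $\mathbf I(\beta\bmod p^L;\,\beta\bmod q)$. Also $\E\,e^{-Z_{p,j}}\le1$, so the negative part of $Z_{p,j}$ has expectation at most 1. Averaging over the primes and using (b), the positive part of $Z_{p_\ell,j}$ has expectation at most $\theta\log P+1$. By Markov's inequality and (a),
\begin{equation}\label{bad}
\E_\cF\,\frac1{|\cP'|}\sum_{p\in\cP'}\E_xg_p''=\Pr(\mathcal G_{p_\ell}\text{ fails})\le D\cdot\frac{4D(\theta\log P+1)}{\log P}+o(1)=4D^2\theta+o(1).
\end{equation}

Now consider $g_p'$, which vanishes unless $p$ is good. Given $\cF$, the variables $X_0,\beta_1,\ldots,\beta_D$ are independent. On $\mathcal G_p$, each $\beta_j$ lies in a residue class where $\nu_{p,j}\le P^{1/(4D)}\nu_p$. Hence, if $\tilde\beta_1,\ldots,\tilde\beta_D$ are new independent uniform elements of $B$,
\[g_p'(x)\le P^{1/4}\,p^s\Pr\Big(X_0+\sum_j\gamma_j\tilde\beta_j\equiv x\ (\mathrm{mod}\ p^s)\ \Big|\ \cF\Big).\]
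We apply Parseval's identity, bounding the Fourier coefficients of $X_0$ by 1. Since $s\le L$, this gives
\[\E_x\,g_p'(x)^2\le P^{1/2}\sum_{\xi\bmod p^L}\ \prod_{j=1}^D\phi_p(\gamma_j\xi).\]
Given $p_\ell=p$, the primes $p_1,\ldots,p_D$ are a uniformly random sequence of distinct elements of $\cP\setminus\{p\}$. For large $P$ each such sequence is at most twice as likely as it would be if the primes were independent. So Lemma \ref{mix} shows that
\begin{equation}\label{good}
\E_\cF\,\frac1{|\cP'|}\sum_{p\in\cP'}\E_x\,g_p'(x)^2\le4P^{1/2}.
\end{equation}

Finally, write $g_p-1=(g_p'-\E_xg_p')+(g_p''-\E_xg_p'')$ in \eqref{target}. For fixed $\cF$ the functions $g_p'-\E_xg_p'$ are orthogonal, since they have mean zero and coprime periods. By the Cauchy--Schwarz inequality and \eqref{good}, they contribute at most $(4P^{1/2}/|\cP'|)^{1/2}=o(1)$. Since $g_p''\ge0$, the remaining terms contribute at most twice the quantity in \eqref{bad}.
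\end{proof}

\section{Sets with Bounded Gaps}\label{main}

We can now prove the main result. Its two parts correspond to the rules (I) and (II).

\begin{theorem}\label{mainthm}
For all $H\ge2$ and $k\ge3$ there is a constant $C=C(H,k)$ such that the following hold for every $S\subset\N$ and every interval $I$ of $N\ge3$ consecutive integers.
\begin{enumerate}
\item[(I)] If $S$ has gaps at most $H$, then there are at most $(\log N)^C$ integers $b\in I$ for which $S-b$ contains no $k$-term geometric progression.
\item[(II)] If $S$ contains no $k$-term geometric progression, then there are at most $(\log N)^C$ positive integers $d\in I$ for which $S$ meets every progression $n,n+d,\ldots,n+(H-1)d$ with $n\in\N$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $L$ from Theorem \ref{sz} with $\delta=1/(2H)$. Define $D$ and $m$ as above, put $\theta=1/(64D^2Hm)$, and let $C_0$ be the constant of Lemma \ref{pin}. We show that the exponent $2C_0$ works when $N$ is sufficiently large in terms of $H$ and $k$. Since $\log3>1$, the remaining values of $N$ are covered by increasing $C$.

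Let $P=(\log N)^2$, and suppose that $I$ contains at least $P^{C_0}$ integers of the kind being counted. Let $B$ be the subset of them given by Lemma \ref{pin}. We use rule (I) for the first part of the theorem and rule (II) for the second.

Define $\sigma$ by \eqref{sigma} for the set $S$, and let $F(x)=\sigma(x,Q)$, a function from $\Z/Q\Z$ to $[0,1]$. If $d$ is a possible difference of a block, then $S$ meets every $H$-term progression of positive integers with difference $d$. By the second expression in \eqref{sigma},
\begin{equation}\label{blockineq}
\sum_{h=0}^{H-1}F(x+hd)\ge1\qquad\text{for all }x.
\end{equation}
If $c$ is a possible center of a line, then $S-c$ has no $k$-term geometric progression. By the choice of $L$, for any $p\in\cP$ and $a\ge1$ fewer than $(L+1)/(2H)$ of the numbers $c+p^sa$, $0\le s\le L$, lie in $S$. Letting $a$ run through a class $a_0$ mod $Q/p^L$, we get from \eqref{sigma} that
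\[\sum_{s=0}^L\sigma\big(c+p^sa_0,\ p^sQ/p^L\big)\le\frac{L+1}{2H}.\]
The term with index $s$ is the average of $F(c+p^sa)$ over the residues $a$ mod $Q$ in the class $a_0$ mod $Q/p^L$. So if $a$ is any random residue mod $Q$ for which $a\bmod p^L$ is uniform and independent of $a\bmod Q/p^L$, then
\begin{equation}\label{lineineq}
\sum_{s=0}^L\E\,F(c+p^sa)\le\frac{L+1}{2H}.
\end{equation}

Consider the expectation of $F$ under $\mu(y,T(y))$. Left multiplication by an element of the kernel of \eqref{hom} preserves lines, blocks and coordinates. So this expectation depends only on the coordinates $(s,h)$ of $y$, and we denote it by $\Phi(s,h)$. We will sum $\Phi$ first over blocks and then over lines.

Let $y_0,\ldots,y_{H-1}$ be the points of a block $K$, with $h(y_h)=h$. They share the same set $T=T(y_h)$. For each $\ell\in T$ they have the same nearest point $z_\ell$, and $X(y_h,\ell)=X(y_0,\ell)+hd_K$. Fix the random choices. If $x$ is a uniform solution of \eqref{cong} for $y_0$, then $x+hd_K$ is a uniform solution for $y_h$. By \eqref{blockineq},
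\begin{equation}\label{rows}
\sum_{h=0}^{H-1}\Phi(s,h)\ge1\qquad\text{for every }s.
\end{equation}

Next let $y_0,\ldots,y_L$ be the points of a line $\lambda$, with $s(y_s)=s$ and with common coordinate $h$. Let $T$ be the union of the sets $T(y_s)$. The depths of a line from two points of $\lambda$ differ by at most 1, so $T$ is admissible for every $y_s$. Fix the random choices, and write $p=p_\lambda$ and $c=c_\lambda$. For $\ell\in T\setminus\{\lambda\}$ the point $z_\ell$ is the same for every $y_s$, and by \eqref{rel},
\[X(y_s,\ell)=c+p^s\big(X(y_0,\ell)-c\big).\]
For $\lambda$ itself, the congruence \eqref{cong} at $y_s$ is $x\equiv c\pmod{p^s}$. Choose $a$ mod $Q$ uniformly subject to
\[a\equiv X(y_0,\ell)-c\pmod{p_\ell^{\,s(z_\ell)}}\qquad\text{for all }\ell\in T\setminus\{\lambda\}.\]
Looking at one prime at a time, we see that $c+p^sa$ is a uniform solution of \eqref{cong} for $y_s$. Moreover $a\bmod p^L$ is uniform and independent of $a\bmod Q/p^L$. So by \eqref{lineineq}, the expectations of $F$ under the distributions $\mu(y_s,T)$, $0\le s\le L$, have sum at most $(L+1)/(2H)$.

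We pass from $T$ to $T(y_s)$ by removing at most $m$ lines, one at a time, each of depth $D$ from $y_s$. By Proposition \ref{forget} each removal changes the expectation of $F$ by at most $8D^2\theta+o(1)\le1/(4Hm)$. Therefore
\begin{equation}\label{columns}
\sum_{s=0}^L\Phi(s,h)\le\frac{L+1}{2H}+\frac{L+1}{4H}=\frac{3(L+1)}{4H}\qquad\text{for every }h.
\end{equation}
The sum of $\Phi(s,h)$ over all $s$ and $h$ is at least $L+1$ by \eqref{rows}, and at most $\frac34(L+1)$ by \eqref{columns}. This is a contradiction.
\end{proof}

The progressions found in this proof have a prime power as their ratio. No arithmetic structure is required of the translates or the differences, only that there be enough of them.

\begin{corollary}
Let $B\subset\N$ be a set whose counting function is not $O((\log N)^C)$ for any $C$.
\begin{enumerate}
\item[(I)] For every syndetic set $S$ and every $k$, there are infinitely many $b\in B$ such that $S$ contains $\{b+a,\,b+ar,\,\ldots,\,b+ar^{k-1}\}$ for some integers $a\ge1$ and $r\ge2$.
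\item[(II)] If, for some $H$, a set $S$ meets every $H$-term arithmetic progression in $\N$ whose difference lies in $B$, then $S$ contains arbitrarily long geometric progressions.
\end{enumerate}
\end{corollary}

\section{Open Questions}

Question \ref{bbhs} remains open. Our method needs many centers, or many differences, because it is the random choice among them that hides the distant congruences in Proposition \ref{forget}. With one center and one difference the numbers $X(y,\ell)$ are determined by the primes alone. A first step would be the following.

\begin{question}
Is $E_k(S)$ finite for every syndetic set $S$?
\end{question}

The proof of Theorem \ref{mainthm} uses bounded gaps in an essential way. The distributions $\mu(y,T)$ may be concentrated on a tiny proportion of the residues mod $Q$, which a set of positive density could avoid. Even so, we know of no dense set which does much better than the one in Proposition \ref{example}.

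\begin{question}
If $A$ has positive upper logarithmic density, is $|E_k(A)\cap[1,N]|=N^{o(1)}$ for every $k\ge4$? Is it bounded by a power of $\log N$, even for $k=3$?
\end{question}

Finally, our exponent depends on $H$ through Szemer\'edi's theorem and the size of the tree, and it is very large.

\begin{question}
Does Theorem \ref{mainthm} hold, for $N$ sufficiently large, with an exponent which depends only on $k$?
\end{question}

\end{document}
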